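\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The corner singularity of a surface-breaking crack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the point where the front of a plane crack meets the free surface of an isotropic elastic body with Poisson ratio $0<\nu<1/2$. If the front is perpendicular to the surface, all nontrivial opening-mode exponents of finite energy are shown to have real part larger than $1/2$. Hence the mode~I stress intensity factor vanishes at the surface. We also show that the exponent $1/2$ occurs for some obtuse angle of the front. These statements were predicted numerically by Benthem (1977) and by Ba\v zant and Estenssoro (1979).
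\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main result}

Let the half-space $x_3>0$ be filled with an isotropic material of shear modulus $1$ and Poisson ratio $\nu\in[0,1/2)$. A displacement $u$ with strain $e(u)$ has the stress
\[
 \sigma(u)=2e(u)+\frac{2\nu}{1-2\nu}(\dive u)I .
\]
We cut the body along the sector
\[
 \Gamma_\vartheta=\{(-\rho\cos\varphi,0,\rho\sin\varphi):\rho>0,\ 0<\varphi<\vartheta\}.
\]
The ray $\varphi=0$ is the \emph{mouth} of the crack, and the ray $\varphi=\vartheta$ is its \emph{front}. The surface and the crack faces are free of traction. An opening-mode (mode~I) field is symmetric under reflection in the plane $x_2=0$. In the quarter-space $Q=\{x_2>0,\,x_3>0\}$ it satisfies
\begin{equation}\label{bvp}
\begin{aligned}
 &\dive\sigma(u)=0\ \text{ in }Q,\qquad \sigma_{13}=\sigma_{23}=\sigma_{33}=0\ \text{ on }x_3=0,\\
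 &\sigma_{12}=\sigma_{23}=0\ \text{ on }x_2=0,\\
 &\sigma_{22}=0\ \text{ on }\Gamma_\vartheta,\qquad u_2=0\ \text{ on }\{x_2=0\}\setminus\overline\Gamma_\vartheta .
\end{aligned}
\end{equation}

Put $\rho=|x|$ and $\Omega=Q\cap S^2$. We call $\lambda\in\mathbb C$ an \emph{exponent} if \eqref{bvp} has a weak solution $\rho^\lambda U(x/\rho)$ with $0\neq U\in H^1(\Omega)^3$. The exponents are the eigenvalues of an operator pencil, and those with $\Re\lambda>-1/2$ govern fields of finite energy near the origin. The translations along $x_1$ and $x_3$ give $\lambda=0$. For $\nu=0$ and $\vartheta=\pi/2$, the plane crack-tip field gives $\lambda=1/2$.

Along the front, the opening is proportional to the square root of the distance from the front. The coefficient is the \emph{stress intensity factor} $K$, up to a constant. For a solution of degree $\lambda$, it is a multiple of $\rho^{\lambda-1/2}$. So the position of the exponents relative to the line $\Re\lambda=1/2$ decides whether $K$ vanishes or blows up at the surface. We settle this question for the perpendicular front.

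\begin{theorem}\label{main}
Let $\vartheta=\pi/2$ and $0<\nu<1/2$. Then $\lambda=0$ is the only exponent in the closed strip $-1/2\le\Re\lambda\le1/2$, and its algebraic multiplicity is two.
\end{theorem}

\begin{corollary}\label{cor}
Let $\vartheta=\pi/2$ and $0<\nu<1/2$. There is a $\kappa=\kappa(\nu)>0$ such that, for each $H^1$-solution of \eqref{bvp} near the origin,
\[
 K(x_3)=O(x_3^{\kappa})\quad\text{as }x_3\to+0 .
\]
\end{corollary}

A finite nonzero limit of $K$ is restored by tilting the front.

\begin{theorem}\label{angle}
For each $\nu\in(0,1/2)$, there is a $\vartheta\in(\pi/2,\pi)$ for which $1/2$ is an exponent. For each corresponding solution $\rho^{1/2}U\ne0$, the stress intensity factor is a nonzero constant along the front.
\end{theorem}

\begin{remark}
Theorem~\ref{main} includes non-real exponents, and it fails at $\nu=0$. We do not prove that the first exponent to the right of the strip is real, or that the angle in Theorem~\ref{angle} is unique. Antisymmetric fields are not considered. They do not contribute to the mode~I factor.
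\end{remark}

\subsection{Description of the content}

Section~\ref{s2} collects standard facts on the pencil. In Section~\ref{s3}, we reduce \eqref{bvp} to a system of integral equations on the half-line whose kernel does not depend on $\lambda$. The exponent enters only through three orthogonality relations. One of them is quadratic. In Section~\ref{s4}, it is used to confine the solution to a ball of radius less than $0.901\nu$ in a Hilbert space. In Section~\ref{s5}, we pair the solution with an explicit approximate solution of the adjoint problem. The resulting identity is incompatible with that ball, for all $\Im\lambda$ at once. The theorems follow in Section~\ref{s6} by continuation in $\nu$ and in $\vartheta$. Appendix~\ref{appA} bounds the integrals of a few rational functions, with all quadrature errors accounted for.

The problem has a long history in fracture mechanics. \textsc{Folias} \cite{Fo} proposed stresses of order $\rho^{-1/2-2\nu}$, a singularity stronger than the plane one. This was disputed by \textsc{Benthem--Koiter} \cite{BK}. By truncating an infinite linear system, \textsc{Benthem} \cite{Be} found a weaker singularity, with $\lambda\approx0.548$ for $\nu=0.3$. \textsc{Ba\v zant--Estenssoro} \cite{BE} obtained the same picture by finite elements. They also computed the critical angle at which $\lambda=1/2$, about $101^\circ$ for $\nu=0.3$. See \textsc{Sinclair} \cite{Si} and \textsc{Pook} \cite{Po} for reviews. These results are numerical or formal, and we know of no earlier proof of Theorem~\ref{main} or Theorem~\ref{angle} for any $\nu>0$. The closest general result known to us is that of \textsc{Kozlov--Maz'ya} \cite{KM}, see also \cite[Chapter~4]{KMR}. It describes the spectrum of the traction problem in a Lipschitz cone in the strip $-1\le\Re\lambda\le0$, which does not reach the line in question.

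Several of our tools are classical. Superposing two half-space fields to treat a quarter-space is the method of \textsc{Het\'enyi} \cite{He}. The quadratic relation is a Fourier version of the identities for second derivatives in \textsc{Grisvard} \cite{Gr}. Pairing with dual singular solutions, and following eigenvalues under a deformation, are standard in the theory of conical points \cite{KMR,MR}.

\subsection{Notation}\label{nota}

$\bullet$\enspace We write $d=1-2\nu$ and $\eps=\lambda-1/2$. In $O$-estimates, $\delta>0$ is arbitrarily small.

$\bullet$\enspace For $p=\sinh\alpha\ge0$, we put
\[
 t=t_p=\sqrt{1+p^2},\quad c=\frac1t,\quad s=\frac pt,\quad y=\frac p{1+t},\quad \eta=\sqrt{1-y^2}.
\]
Then $c=(1-y^2)/(1+y^2)$, $s=2y/(1+y^2)$, and $dy=dp/(t(1+t))$. The norm of $L^2((0,1),dy)$ is written $\|\cdot\|_2$. A second variable of the same kind is $q=\sinh\beta$.

$\bullet$\enspace With $D=1+p^2+q^2=\cosh(\alpha+\beta)\cosh(\alpha-\beta)$, let $N$ be the integral operator on $(0,\infty)$ with the symmetric kernel
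\begin{equation}\label{N}
 N(p,q)=\frac4\pi\Bigl(\frac{p^2q^2}{D^2}+\frac\nu D\Bigr).
\end{equation}

$\bullet$\enspace We put $m_\pm=e^{\mp\pi\Im\lambda}/(2\cosh(\pi\Im\lambda))$, so that $m_++m_-=1$. Sums $\sum$ without limits run over the two signs.

\section{The operator pencil}\label{s2}

For $\pi/2\le\vartheta\le\pi$, let $H_\vartheta$ consist of those $U\in H^1(\Omega)^3$ for which $U_2=0$ on the arc $\{x_2=0,\ \vartheta<\varphi<\pi\}$. The pencil is given by the form
\[
 \mathfrak a_\lambda(U,U')=\int_\Omega\sigma(\rho^\lambda U):\overline{e(\rho^{-1-\bar\lambda}U')},\qquad U,U'\in H_\vartheta .
\]
It is a polynomial in $\lambda$ with real coefficients. Thus the spectrum, with multiplicities, is symmetric about the real axis.

\begin{lemma}\label{pencil}
\textup{(a)} There are no exponents on $\Re\lambda=-1/2$. The exponents are isolated and of finite algebraic multiplicity. In each vertical strip they are bounded, locally uniformly in $(\nu,\vartheta)$.

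\textup{(b)} The total multiplicity inside a closed contour is locally constant in $(\nu,\vartheta)$, as long as the contour meets no exponent.
\end{lemma}

\begin{proof}
Korn's inequality $\|\nabla u\|_{L^2(Q)}\le C\|e(u)\|_{L^2(Q)}$ holds for $u$ of bounded support \cite{KO}. By the Mellin transform,
\[
 \|U\|_{H^1}^2+|\lambda|^2\|U\|_{L^2}^2\le C\mathfrak a_\lambda(U,U),\qquad \Re\lambda=-1/2 .
\]
A bounded change of $\Re\lambda$ changes the form by $O((\|U\|_{H^1}+|\lambda|\|U\|_{L^2})\|U\|_{L^2})$. So the form stays coercive for large $|\Im\lambda|$.

Now use $\mathfrak a_{-1/2}$, for a fixed value of $\nu$, as the scalar product. Let $P_\vartheta$ be the orthogonal projection onto $H_\vartheta$. The pencil is then equivalent to $I+P_\vartheta\mathcal K(\lambda)P_\vartheta$, where $\mathcal K(\lambda)$ is compact. This gives (a). The spaces $H_\vartheta$ increase with $\vartheta$, and a point has zero capacity. Hence $P_\vartheta$ is strongly continuous, and $P_\vartheta\mathcal K(\lambda)P_\vartheta$ is norm continuous in $\vartheta$. The dependence on $\nu$ is norm continuous as well. So (b) follows from Rouch\'e's theorem for holomorphic Fredholm families \cite{GS}.
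\end{proof}

A \emph{power solution of degree} $\lambda$ is a weak solution $\rho^\lambda U$ of \eqref{bvp} with $U\in H_\vartheta$. For $\lambda=0$, we also admit solutions $U+\mathbf b\log\rho$ with a constant vector $\mathbf b\in H_\vartheta$. These represent the Jordan chains over the translations. In all cases, the stress is homogeneous of degree $\lambda-1$.

We use the following standard edge estimates, see \cite{Da,MR}, and \cite{CDD} for the last assertion.

\begin{proposition}\label{edge}
Near $\rho=1$, a power solution is smooth up to the boundary, except on the front and the mouth. \textup{(}If $\vartheta=\pi$, both halves of the $x_1$-axis count as mouths.\textup{)} Let $r$ be the distance from one of these rays, and let $\partial_\parallel$, $\partial_\perp$ denote derivatives along and across it. Then
\[
 \partial_\parallel^j\partial_\perp^k\nabla u=O(r^{\kappa_0-1-k-\delta}),\qquad j,k\ge0,
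\]
where $\kappa_0=1/2$ at the front and $\kappa_0=1$ at a mouth. If the stress intensity factor vanishes, then $\nabla^2u=O(r^{-1/2-\delta})$ at the front.
\end{proposition}

Here $\kappa_0$ is the least positive real part of an exponent of the two-dimensional traction problem, for a crack and for a right angle respectively. For $\vartheta<\pi$, smoothness along the positive $x_1$-axis follows by reflection in $x_2$.

\section{Reduction to the half-line}\label{s3}

In Sections~\ref{s3} to \ref{s5}, we have $\vartheta=\pi/2$, and $u$ is a power solution of degree $\lambda$ with $-1/2<\Re\lambda\le1/2$. Put $\theta_\lambda=\Re\lambda+1/2$.

\subsection{The transforms}

Let
\[
 w=u_2|_{x_2=0},\qquad f=-(1-\nu)\sigma_{22}|_{x_2=0},\qquad v=-u_3|_{x_3=0}.
\]
Then $w$ is supported in $x_1\le0$, and $f$ is supported in $x_1\ge0$. Define the oscillatory integrals
\[
 w_\pm(x_3)=e^{\mp i\pi(\lambda+1)/2}\int e^{\mp ix_1}w(x_1,x_3)\,dx_1 ,
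\]
and likewise $f_\pm(x_3)$ and $v_\pm(x_2)$. Their cosine transforms $W_\pm,F_\pm,V_\pm$ are even distributions. We normalize them so that $w_\pm(x_3)=\int_0^\infty W_\pm(p)\cos px_3\,dp$.

The transforms can also be taken in the other order. Let $\tilde w(x_1)=\int_0^\infty w\cos x_3\,dx_3$, and define $\tilde f$ in the same way. By Proposition~\ref{edge} and homogeneity,
\begin{equation}\label{tilde}
\begin{aligned}
 \tilde w&=O(|x_1|^{1/2-\delta}), & \tilde f&=O(|x_1|^{-1/2-\delta}) &&\text{as }x_1\to0,\\
 \tilde w&=O(|x_1|^{\Re\lambda-1+\delta}), & \tilde f&=O(|x_1|^{\Re\lambda-2}) &&\text{as }|x_1|\to\infty .
\end{aligned}
\end{equation}
The same bounds hold after applying powers of $x_1\partial_1$. Let $\hat w(\xi)$ and $\hat f(\xi)$ be the Fourier transforms of $\tilde w$ and $\tilde f$. Scaling gives, for $p>0$,
\begin{equation}\label{scal}
\begin{aligned}
 W_\pm(p)&=\tfrac2\pi e^{\mp i\pi(\lambda+1)/2}p^{-\lambda-2}\,\hat w(\pm1/p),\\
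 F_\pm(p)&=\tfrac2\pi e^{\mp i\pi(\lambda+1)/2}p^{-\lambda-1}\,\hat f(\pm1/p).
\end{aligned}
\end{equation}
Hence $W_\pm$ and $F_\pm$ are $O(p^{-\theta_\lambda-\delta})$ as $p\to0$. As $p\to\infty$,
\begin{equation}\label{decay}
 W_\pm,V_\pm=O\bigl(p^{-2+\delta}+p^{-2-\Re\lambda+\delta}\bigr),\qquad F_\pm=O(p^{-1-\Re\lambda}).
\end{equation}
For $V_\pm$ we have used that $v$ is singular only at the mouth. Thus $v_\pm$ decays rapidly, and $V_\pm$ is bounded. Moreover, $\partial^kv_\pm=O(x_2^{\min(1,1+\Re\lambda)-k-\delta})$ for $k\ge1$.

On the surface, $w$ is a multiple of $(-x_1)_+^\lambda$. If $\Re\lambda>0$, then $f$ is a multiple of $(x_1)_+^{\lambda-1}$ there. Taking Fourier transforms, we get
\begin{equation}\label{corner}
 w_+(0)=w_-(0)=:a,\qquad e^{i\pi\eps}f_+(0)=e^{-i\pi\eps}f_-(0),
\end{equation}
the second relation for $\Re\lambda>0$. Since $w_\pm$ grows sublinearly, the distribution $W_\pm$ acts by
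\[
 \langle g,W_\pm\rangle=g(0)\,a+\int_0^\infty(g(p)-g(0))W_\pm(p)\,dp .
\]
We use this formula for all Lipschitz functions $g$ for which the integral converges. It also defines $NW_\pm$. For $\Re\lambda>0$, the analogous formula holds for $F_\pm$, with $f_\pm(0)$ in place of $a$.

\begin{lemma}\label{system}
For each sign,
\begin{equation}\label{sys}
 tW_\pm-NV_\pm=F_\pm,\qquad tV_\pm-NW_\pm=0 .
\end{equation}
If $a=0$ and $W_\pm=0$ on $p>0$ for both signs, then $u$ is a translation.
\end{lemma}

\begin{proof}
Extend $u$ to $\mathbb R^3$ by mirror reflection in the two faces. The shear tractions vanish on both faces, so the extended stress is divergence free. It is the stress generated by the eigenstrain
\[
 e^*=2w\,\delta(x_2)\,\mathbf e_2\otimes\mathbf e_2-2v\,\delta(x_3)\,\mathbf e_3\otimes\mathbf e_3 .
\]
Take the Fourier transform at the wave vector $(\pm1,q,p)$. Let $\Pi$ be the orthogonal projection onto the plane normal to this vector. The Lam\'e symbol is invertible there, and solving for the stress gives (cf.\ \cite{Mu})
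\[
 \hat\sigma=-2\Bigl(\Pi\hat e^*\Pi+\frac\nu{1-\nu}\operatorname{tr}(\Pi\hat e^*)\,\Pi\Bigr).
\]
We have $\Pi_{22}=t_p^2/D$, $\Pi_{23}=-pq/D$, and $\Pi_{22}\Pi_{33}-\Pi_{23}^2=1/D$. Therefore,
\[
 -\frac{1-\nu}2\,\hat\sigma_{22}=\frac{t_p^4}{D^2}\,\hat e^*_{22}+\Bigl(\frac{p^2q^2}{D^2}+\frac\nu D\Bigr)\hat e^*_{33}.
\]
Integration in $q$ restricts this to $x_2=0$. Since $\int_{\mathbb R}t_p^4D^{-2}dq=\pi t_p/2$, we obtain the first equation. The second one follows in the same way from $\sigma_{33}=0$ on $x_3=0$.

Under the last assumptions, $V_\pm=0$. By homogeneity, the transform of $\sigma$ in $x_1$ is then supported at the origin. So $\sigma$ is a polynomial in $x_1$. It tends to $0$ as $x_1\to+\infty$, and thus it vanishes. A rigid motion of degree less than $1$ is a translation.
\end{proof}

\subsection{Orthogonality relations}

\begin{lemma}\label{orth}
\textup{(a)} We have
\begin{equation}\label{quad}
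 \sum m_\pm\int_0^\infty p^{2\theta_\lambda}\,\overline{W_\pm}\,F_\pm\,dp=0 .
\end{equation}

\textup{(b)} Let $\Re\lambda>0$. Let $g(\zeta)$ be holomorphic near $\{\Re\zeta\ge0\}$. Then
\begin{align}
 \sum\pm\langle g(\pm ip),W_\pm\rangle&=0 &&\text{if }g=O(1+|\zeta|^{1/2}),\label{lin1}\\
 \sum\pm e^{\pm i\pi\eps}\langle g(\mp ip),F_\pm\rangle&=0 &&\text{if }g=O(1).\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{tilde}, $\tilde f$ and $\hat w$ are integrable. The product $\tilde f\,\overline{\tilde w}$ vanishes, so $\int\hat f\,\overline{\hat w}\,d\xi=0$. By \eqref{scal}, this is \eqref{quad}.

The function $\xi\hat w(\xi)$ is bounded and holomorphic in the upper half-plane. The function $\hat f$ is bounded and holomorphic in the lower one. So
\[
 \mathcal W(\zeta)=\zeta^{-\lambda-2}\hat w(i/\zeta),\qquad \mathcal F(\zeta)=\zeta^{-\lambda-1}\hat f(-i/\zeta)
\]
are holomorphic for $\Re\zeta>0$, with boundary values
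\[
 \mathcal W(\pm ip)=\mp\tfrac{i\pi}2W_\pm(p),\qquad \mathcal F(\mp ip)=\mp\tfrac{i\pi}2e^{\pm i\pi\eps}F_\pm(p).
\]
By the Phragm\'en--Lindel\"of principle, the bounds at $0$ and $\infty$ extend from the imaginary axis to the half-plane. If $g(0)=0$, Cauchy's theorem gives (b). For constant $g$, (b) is \eqref{corner}.
\end{proof}

\section{A quadratic inequality}\label{s4}

For pairs $X=(W,V)$ of functions on $(0,\infty)$, introduce the Hilbert norm
\[
 \|X\|^2=\int_0^\infty\Bigl(\omega\,p^2t\,|W|^2+\frac{t(1+t)}2|V|^2\Bigr)dp,\qquad
 \omega=\frac12\Bigl(\frac1{1+t}+\frac1{1+\sqrt{2+2t}}\Bigr).
\]
A pair $R=(R_1,R_2)$ defines the functional $R(X)=\int_0^\infty(R_1W+R_2V)\,dp$. Its norm is given by
\begin{equation}\label{dual}
 \|R\|_*^2=\int_0^1\bigl(\varpi\,|R_1/y|^2+2|R_2|^2\bigr)dy,\qquad
 \varpi=\frac{2\eta(\eta+2)}{\eta^2+2\eta+2}\le\frac65 .
\end{equation}
We also set
\[
 X_0=\Bigl(0,\frac{4\nu}{\pi t(1+t)}\Bigr),\qquad r_0=\|X_0\|=\frac{2\sqrt2}\pi\nu\le0.901\,\nu .
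\]

\begin{lemma}\label{hardy}
Whenever the right-hand side is finite,
\[
 \|X\|^2+\frac4\pi\iint\frac{p^2q^2}D|W(p)||V(q)|\,dp\,dq\le\int_0^\infty\bigl(p^2t|W|^2+t^3|V|^2\bigr)dp .
\]
\end{lemma}

\begin{proof}
Put $\Phi(\alpha)=pt_p|W|$ and $\Psi(\beta)=qt_q|V|$. The double integral, with its factor $4/\pi$, equals $2\int_0^\infty\Phi\,S\Psi\,d\alpha$. Here $S$ has the positive kernel
\[
 \frac{2pq}{\pi D}=\frac1\pi\bigl(\sech(\alpha-\beta)-\sech(\alpha+\beta)\bigr).
\]
For positive functions $h_1,h_2$, Schur's test gives
\begin{equation}\label{schur}
 2\int\Phi\,S\Psi\le\int\frac{Sh_2}{h_1}\Phi^2+\int\frac{Sh_1}{h_2}\Psi^2 .
\end{equation}
On odd functions, $S$ is the Poisson operator of the strip $|\Im\alpha|<\pi/2$, evaluated on the real axis. So $S[\Re H(\cdot+i\pi/2)]=H$ for odd $H$ that are bounded and holomorphic in the strip and real on the axis. This yields $S[\tanh\alpha]=\tanh(\alpha/2)$. For
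\[
 h_1=\frac12\Bigl(\tanh\frac\alpha2+\tanh\frac\alpha4\Bigr),\qquad h_2=\frac{\sinh(\alpha/2)}{\cosh(\alpha/2)+2^{-1/2}},
\]
it yields $Sh_1=h_2$ and $Sh_2=\tanh(\alpha/4)$.

With $\tanh\alpha$ for both functions, both weights in \eqref{schur} equal $1-1/(1+t)$. With the second choice, the weights are $1-1/(1+\sqrt{2+2t})$ and $1$. The average of these two inequalities is the assertion.
\end{proof}

Write $X_\pm=(W_\pm,V_\pm)$ and $X_\pm^\theta=(p^{\theta-1}W_\pm,\,t^{\theta-1}V_\pm)$.

\begin{proposition}\label{coer}
Let $1/4\le\Re\lambda\le1/2$ and $3/4\le\theta<1$. Then, with an absolute constant $C$,
\[
 \Re\int_0^\infty p^{2\theta}\,\overline{W_\pm}F_\pm\,dp\ \ge\ \bigl(1-C(1-\theta)\bigr)\|X^\theta_\pm\|^2-2\Re\bigl(X_\pm^\theta,\,a\,t^{\theta-1}X_0\bigr).
\]
\end{proposition}

\begin{proof}
We drop the index $\pm$. Since $\theta<1$, all integrals below converge absolutely. Add the vanishing quantity $\int t^{2\theta}V\,\overline{(tV-NW)}\,dq$ to the integral on the left. By \eqref{sys}, the result is
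\[
 \int\bigl(p^{2\theta}t|W|^2+t^{2\theta+1}|V|^2\bigr)dp-\int V(q)\,\bigl\langle(p^{2\theta}+t_q^{2\theta})N(p,q),\overline W\bigr\rangle\,dq .
\]
Write $p/t_q=e^l$. As $\cosh\theta l\le\cosh l$, we have $p^{2\theta}+t_q^{2\theta}\le D\,(pt_q)^{\theta-1}$. So Lemma~\ref{hardy} applies to $X^\theta$. It shows that the diagonal terms and the first summand of \eqref{N} together contribute at least $\|X^\theta\|^2$.

In the second summand of \eqref{N}, we separate the value at $p=0$. This gives
\[
 -\frac{4\nu}\pi\,\bar a\int t^{2\theta-2}V\,dq+\frac{8\nu}\pi\iint\frac{p^2}D\sinh((1-\theta)l)\,\overline{p^{\theta-1}W(p)}\;t_q^{\theta-1}V(q)\,dp\,dq .
\]
The first term is $-2(X^\theta,a\,t^{\theta-1}X_0)$. The kernel in the second term is bounded by
\[
 2(1-\theta)\min(p^2,1)\,e^{|l|/4}.
\]
This function is square integrable against $(\omega p^2t_p)^{-1}t_q^{-2}\,dp\,dq$. Hence the second term is $O((1-\theta)\|X^\theta\|^2)$.
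\end{proof}

If $\Re\lambda=1/2$, we let $\theta\to1$, using dominated convergence. Then \eqref{quad} gives the following bound.

\begin{corollary}\label{ball}
If $\Re\lambda=1/2$, then $\sum m_\pm\|X_\pm-aX_0\|^2\le r_0^2|a|^2$.
\end{corollary}

\section{An approximate dual solution}\label{s5}

Let $\ell_0=(1-ip)^{-1/2}$ and $M=\frac14+\frac25d$. We use the test functions
\begin{gather*}
 \ell=\ell_0-\frac d4\,\frac1{1-ip},\qquad \mu=\frac{\ell_0}{\sqrt2}-Mc^2-\frac{id}4\,cs,\\
 k=\frac{\sqrt{1+ip}-1}2+\frac{1-2d}8\,\frac{ip}{2+ip}.
\end{gather*}
The function $\ell$ is admissible in \eqref{lin2}, and $k$ is admissible in \eqref{lin1}. Define
\[
 R_1=t\ell-N\mu-(t\ell-N\mu)(0)-k,\qquad R_2=t\mu-N\ell,
\]
and
\[
 \gamma=\gamma_1-i\gamma_2=(t\ell-N\mu)(0)+\frac{4\nu}\pi\int_0^1R_2\,dy ,
\]
with real $\gamma_1,\gamma_2$. We identify $k$ with the functional $(k,0)$. For each of $\ell,k,R,\gamma$, the index $+$ denotes the object itself, and the index $-$ denotes its complex conjugate.

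Let $\Re\lambda>0$. Test the first equation in \eqref{sys} with $\ell_\pm$, and the second with $\mu$ or $\bar\mu$. Since $N$ is symmetric, we obtain the Green formula
\begin{equation}\label{green}
 \langle\ell_\pm,F_\pm\rangle=\gamma_\pm a+k_\pm(X_\pm)+R_\pm(X_\pm-aX_0).
\end{equation}

\begin{proposition}\label{cert}
For $0\le\nu<1/2$, the functions $R_1/y$ and $R_2$ are uniformly bounded, and
\[
 \gamma_1\ge0.534,\qquad \gamma_2\ge r_0\|R\|_*+0.004\,\nu,\qquad |\gamma|>r_0\|R+k\|_* .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.}\enspace We compute the action of $N$. Let
\[
 Pg(t)=\frac2\pi\int_0^\infty\frac{t\,g(q)}{t^2+q^2}\,dq
\]
be the Poisson integral. Then $Ng=t^{-1}\bigl(p^2\partial_t(tPg)+2\nu Pg\bigr)$. Put $L=p^{-2}\log(1+p^2)$. From $P[c^2]=1/(1+t)$ and $P[cs]=tL/\pi$, we find
\[
 g_1:=N[c^2]=(1-d)\frac{1-y^2}2+d\,y^2c,\qquad g_2:=N[cs]=\frac{2-(1+d)L}\pi .
\]
For $\nu=1/2$, the kernel \eqref{N} equals $\pi^{-1}(\sech^2(\alpha-\beta)+\sech^2(\alpha+\beta))$. For general $\nu$, one subtracts the operator $d\,cP$. We have $t\ell_0=\sqrt{1+ip}=\cosh(\alpha/2)+i\sinh(\alpha/2)$ and $\int_{\mathbb R}e^{\beta/2}\sech^2\beta\,d\beta=\pi/\sqrt2$. Therefore,
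\[
 N\ell_0=\frac{t\ell_0}{\sqrt2}+in-d\,\Xi,\qquad \Xi=cP\ell_0=c\Bigl(\frac\eta{\sqrt2}+ib\Bigr),
\]
where
\[
 n=\frac2\pi\int_0^\infty\sech^2(\alpha+\beta)\sinh\frac\beta2\,d\beta,\qquad b=P[\Im\ell_0].
\]
At $p=0$, both $n$ and $b$ take the value
\[
 n_0=\frac2\pi\Bigl(1-\frac{\log(1+\sqrt2)}{\sqrt2}\Bigr)=0.23986\ldots
\]
With $z=i/(1+iy-y^2)$, we have $ip/(2+ip)=yz$. It follows that
\begin{equation}\label{R}
\begin{aligned}
 R_1&=\Bigl[\frac{d\,\Xi-in}{\sqrt2}-\frac d4(c+is)+Mg_1+\frac{id}4g_2\Bigr]_0^p-\frac{1-2d}8\,yz,\\
 R_2&=d\,\Xi-in-Mc-\frac{id}4s+\frac d4(g_1+ig_2).
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{gam}
\begin{aligned}
 \gamma_1&=1-\frac d4-\nu(1-M)+\frac{4\nu}\pi\int_0^1\Re R_2\,dy,\\
 \frac{\gamma_2}\nu&=\sqrt2\,n_0-\frac d{2\pi}-\frac4\pi\int_0^1\Im R_2\,dy .
\end{aligned}
\end{equation}

\textbf{Step 2.}\enspace The quantities $R$, $k$, and $\gamma_2/\nu$ are polynomials in $d$ of degree at most two. Expand them in the basis $(1-d)^2$, $2d(1-d)$, $d^2$. Call the coefficients $R^{(j)}$, $k^{(j)}$, $\beta_j$, for $j=0,1,2$. The basis functions are nonnegative and sum to $1$, so it suffices to estimate the coefficients. Lemma~\ref{numbers} in the appendix gives their boundedness and the following bounds:
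\begin{equation}\label{table}
\begin{array}{l|ccc}
 j&0&1&2\\\hline
 \|R^{(j)}\|_*\le&0.441&0.303&0.205\\
 \beta_j\ge&0.410&0.278&0.190\\
 \|R^{(j)}+k^{(j)}\|_*\le&1.25&1.25&1.25
\end{array}
\end{equation}
In each column, $\beta_j\ge0.901\|R^{(j)}\|_*+0.004$. This proves the bound on $\gamma_2$.

\textbf{Step 3.}\enspace We have $g_1\ge0$, $\eta\ge c$, $\int_0^1c\,dy=\frac\pi2-1$, and $\int_0^1c^2dy=2-\frac\pi2$. Hence $\int_0^1\Re R_2\,dy\ge-\frac14(\frac\pi2-1)$. By \eqref{gam}, $\gamma_1\ge\frac34-0.432\nu\ge0.534$. By \eqref{table}, $\gamma_2/\nu\ge0.41(1-d)=0.82\nu$. For $0<\nu\le1/2$, we conclude that
\[
 \frac{|\gamma|^2}{\nu^2}\ge\frac{1.068^2}{(2\nu)^2}+0.41^2(2\nu)^2\ge1.068^2+0.41^2>(0.901\cdot1.25)^2 .
\]
For $\nu=0$, the last assertion is trivial.
\end{proof}

\begin{remark}
Dropping the residual $R$ in \eqref{green} leads to the approximation $\tan\pi\eps\approx\gamma_2/\gamma_1$. At $\nu=0.3$ it gives $\lambda\approx0.544$, close to Benthem's value. This is not used below.
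\end{remark}

\section{Proofs of the main results}\label{s6}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Step 1.}\enspace We exclude the line $\Re\lambda=1/2$. Let $u\ne0$ be a power solution of such a degree. By Corollary~\ref{ball} and Lemma~\ref{system}, $a\ne0$. Normalize $a=1$, and put $T=m_+-m_-\in(-1,1)$. The factors $e^{\pm i\pi\eps}$ are proportional to $m_\pm$. Insert \eqref{green} into \eqref{lin2}, and subtract $2m_+m_-$ times \eqref{lin1} for $k$. As $m_\pm-2m_+m_-=\pm Tm_\pm$, this gives
\[
 T\gamma_1-i\gamma_2+\sum\pm m_\pm\,(R_\pm\pm Tk_\pm)(X_\pm-X_0)=0 .
\]
By the Cauchy--Schwarz inequality and Corollary~\ref{ball},
\[
 T^2\gamma_1^2+\gamma_2^2\le r_0^2\sum m_\pm\|R\pm Tk\|_*^2 .
\]
This is the same as
\[
 (1-T^2)\gamma_2^2+T^2|\gamma|^2\le r_0^2\bigl((1-T^2)\|R\|_*^2+T^2\|R+k\|_*^2\bigr).
\]
For $\nu>0$, it contradicts Proposition~\ref{cert}. For $\nu=0$, it forces $T=0$, that is, $\lambda=1/2$.

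\textbf{Step 2.}\enspace Let $\nu=0$ and $|\Re\lambda|<1/2$. Put $\theta=\theta_\lambda\in(0,1)$. The kernel of the operator $p^\theta t^{-1/2}Nt^{-1/2}p^{-\theta}$ is nonnegative and at most
\[
 \frac4\pi\,\frac{p^{3/2+\theta}q^{3/2-\theta}}{(p^2+q^2)^2}.
\]
So the norm of this operator on $L^2(0,\infty)$ is at most
\[
 \frac4\pi\int_0^\infty\frac{q^{1-\theta}\,dq}{(1+q^2)^2}=\frac\theta{\sin(\pi\theta/2)}<1 .
\]
On $p>0$ we have $F_\pm=tW_\pm-Nt^{-1}NW_\pm$. The distribution $W_\pm$ contributes nothing at $p=0$, because $N(0,q)=0$. Also, $p^\theta t^{1/2}W_\pm\in L^2$. Thus \eqref{quad} implies that $W_\pm=0$ on $p>0$.

Then $w$ is independent of $x_3$, so it is a multiple of $(-x_1)_+^\lambda$. But $w=O(|x_1|^{1/2-\delta})$ at the front. Hence $a=0$, and $u$ is a translation by Lemma~\ref{system}. This argument includes the solutions $U+\mathbf b\log\rho$. So for $\nu=0$, the only exponents in the closed strip are $0$ and $1/2$, and $0$ has algebraic multiplicity two.

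\textbf{Step 3.}\enspace We show that the exponents near $1/2$ move to the right when $\nu$ becomes positive. Otherwise, there are exponents $\lambda\to1/2$ with $\Re\lambda<1/2$, along a sequence $\nu\to+0$. Apply Proposition~\ref{coer} with $\theta=\theta_\lambda\to1$, together with \eqref{quad}. Again $a\ne0$, and we take $a=1$. We get $\|X_\pm^\theta\|=O(\nu)$ and
\[
 \sum m_\pm\|X_\pm^\theta-t^{\theta-1}X_0\|^2\le r_0^2+o(\nu^2),\qquad m_\pm\to\tfrac12 .
\]
The pairs $(p^{1-\theta}R_1,t^{1-\theta}R_2)$ differ from $R$ by $o(1)$ in the norm \eqref{dual}. The functionals $p^{1-\theta}k$ stay bounded in this norm, so $k_\pm(X_\pm)=O(\nu)$. Insert \eqref{green} into \eqref{lin2} and subtract \eqref{lin1}. Since $e^{\pm i\pi\eps}\to1$, we obtain
\[
 |\gamma_2\cos\pi\eps-\gamma_1\sin\pi\eps|\le r_0\|R\|_*+o(\nu).
\]
However, $\gamma_1>0$ and $\Re\sin\pi\eps\le0$. So the left-hand side is at least $\gamma_2(1-o(1))$. This contradicts Proposition~\ref{cert}.

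\textbf{Step 4.}\enspace Let $Z(\nu,\vartheta)$ be the total multiplicity of the exponents in $|\Re\lambda|<1/2$. By Lemma~\ref{pencil} and Steps~2 and~3, $Z(\nu,\pi/2)=2$ for small $\nu>0$. By Lemma~\ref{pencil} and Step~1, $Z(\nu,\pi/2)$ is constant on $0<\nu<1/2$. The two translations account for this multiplicity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{main} and Lemma~\ref{pencil}\,(a), there is a $\kappa>0$ such that $0$ is the only exponent in $-1/2\le\Re\lambda\le1/2+\kappa$. Multiply $u$ by a cut-off function equal to $1$ near the origin. Following \textsc{Kondrat'ev} \cite{Ko}, take the Mellin transform and move the line of integration from $\Re\lambda=-1/2$ to $\Re\lambda=1/2+\kappa$. The only residue is a translation. Hence $\|\nabla u\|_{L^2(Q\cap\{\rho<h\})}=O(h^{1+\kappa})$. The local estimate at the front, after scaling, reads
\[
 |K(h)|\le Ch^{-1}\|\nabla u\|_{L^2(Q\cap\{\rho<2h\})} .
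\]
The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{angle}]
\textbf{Step 1.}\enspace Let $\vartheta=\pi$, so that both faces of $Q$ are free of traction. Let $u$ be a power solution with $-1/2<\Re\lambda\le1/2$. Take its Fourier transform in $x_1$ at a nonzero frequency. By Proposition~\ref{edge}, this is a rapidly decaying $H^1$-solution in the quadrant with zero tractions. Green's formula shows that its strain vanishes. As in Lemma~\ref{system}, $u$ is a translation. Thus $1/2$ is not an exponent, and $Z(\nu,\pi)=3$.

\textbf{Step 2.}\enspace Non-real exponents come in conjugate pairs. So $Z(\nu,\vartheta)$ has the same parity as the total multiplicity in the interval $(-1/2,1/2)$. By Lemma~\ref{pencil}, this parity is locally constant in $\vartheta$ as long as $1/2$ is not an exponent. Since $Z(\nu,\pi/2)=2$ and $Z(\nu,\pi)=3$, the number $1/2$ is an exponent for some $\vartheta\in(\pi/2,\pi)$.

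\textbf{Step 3.}\enspace Let $u$ be a solution of degree $1/2$ for this angle. Its stress intensity factor is constant by homogeneity. Suppose it is zero. Then Proposition~\ref{edge} shows that $\partial_1u$ is a power solution of degree $-1/2$. So $\partial_1u=0$ by Lemma~\ref{pencil}\,(a). Thus $u$ is a homogeneous function of $(x_2,x_3)$ of degree $1/2$. It is smooth near the positive $x_1$-axis, and therefore $u=0$.
\end{proof}

\appendix
\section{Elementary estimates}\label{appA}

We first replace the non-rational functions in \eqref{R} by rational functions of $y$. Put
\[
 y_0=\frac1{4\sqrt2\,n_0}=0.73699\ldots,\qquad n_*=\frac{n_0c^2}{(1+y_0s)^2}.
\]

\begin{lemma}\label{approx}
For $0\le y\le1$,
\begin{gather*}
 0\le n-n_*\le0.04\,c^2s^2,\qquad c\,|b-n_0|\le\min(0.015,\,0.035y),\\
 0\le c-L\le cy^4,\qquad 0\le1-\tfrac12y^2-\eta\le\tfrac12y^4 .
\end{gather*}
\end{lemma}

\begin{proof}
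Give $Y=\tanh\beta$ the probability distribution proportional to $\sech^2\beta\,\sinh(\beta/2)\,d\beta$ on $\beta>0$. The addition formula gives $n=n_0c^2\,\mathbb E(1+sY)^{-2}$. Integration by parts gives $\mathbb EY=y_0$ and $\mathbb EY^2=\frac38+\frac1{6\pi n_0}$. So the variance is less than $0.055$. The second derivative of $Y\mapsto(1+sY)^{-2}$ lies in $[0,6s^2]$. Taylor's formula at $y_0$ proves the first estimate.

The substitution $x=\cosh(\beta/2)$ gives
\[
 b(t)=\frac{4t}\pi\int_1^\infty\frac{dx}{4x^4-4x^2+t^2}
 =\frac2\pi\Bigl(\frac{\arctan\sqrt{t-1}}{\sqrt{t-1}}-\frac{\operatorname{arcoth}\sqrt{t+1}}{\sqrt{t+1}}\Bigr).
\]
In particular,
\begin{gather*}
 b'(1)<0.047,\qquad b(2)<0.258,\qquad 0<b'(2)<0.0026,\\
 b(2)>b(3)>b(4)>n_0 .
\end{gather*}
The function $\Im\ell_0$ is log-concave in $\log p$, since its logarithmic derivative $(1+c)/2-s^2$ decreases. In logarithmic variables, $P$ is convolution with the log-concave function $\pi^{-1}\sech$. So $b$ is log-concave in $\log t$ by Pr\'ekopa's theorem \cite{Pr}. The tangents at $t=1$ and $t=2$, and the decrease of $b$ for $t\ge3$, give
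\[
 c(b-n_0)\le\min\bigl(0.047(1-c),\,0.021c\bigr)\le\min(0.015,\,0.035y).
\]
Log-concavity also gives $b\ge n_0$ for $1\le t\le4$. For $t\ge4$, we use that $tb(t)$ increases. Then $c(n_0-b)\le n_0c(1-4c)\le0.015$, while $y>0.77$. This proves the second estimate.

The inequalities between the geometric, logarithmic, and arithmetic means give $4/(1+t)^2\le L\le1/t$. This is the third estimate. The last one follows from $1-\frac12y^2-\eta=\frac12(1-\eta)^2$.
\end{proof}

\begin{lemma}\label{numbers}
The functions $R_1^{(j)}/y$ and $R_2^{(j)}$ are bounded, and \eqref{table} holds.
\end{lemma}

\begin{proof}
\textbf{Step 1.}\enspace In \eqref{R}, replace $n,b,\eta,L$ by $n_*,n_0,1-\frac12y^2,c$. Put $h=(n_0-n_*)/(\sqrt2\,y)$. Then $R_1^{(j)}/y$ and $R_2^{(j)}$ become
\begin{align*}
 A_0&=ih-\frac{y+z}8,\\
 A_1&=ih-\frac s8-\frac{13y}{80}-i\Bigl(\frac{1+c}8+\Bigl(\frac{n_0}{2\sqrt2}-\frac1{8\pi}\Bigr)s\Bigr),\\
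 A_2&=ih-\frac s4+\frac{2yc}5+\frac z8-i\Bigl(\frac{1+c}4+\Bigl(\frac{n_0}{\sqrt2}-\frac1{2\pi}\Bigr)s\Bigr),\\
 B_0&=-in_*-\frac c4,\\
 B_1&=-in_*+c\Bigl(\frac{2-y^2}{4\sqrt2}-\frac9{20}\Bigr)+\frac{1-y^2}{16}+i\Bigl(\frac{n_0c}2+\frac{2-c}{8\pi}-\frac s8\Bigr),\\
 B_2&=-in_*+c\Bigl(\frac{2-y^2}{2\sqrt2}+\frac{y^2}4-\frac{13}{20}\Bigr)+i\Bigl(n_0c+\frac{1-c}{2\pi}-\frac s4\Bigr).
\end{align*}
Let $e_1=n-n_*$ and $e_2=c|b-n_0|$. By Lemma~\ref{approx}, the errors have the following bounds:
\[
\begin{array}{l|cc}
 &\text{real part}&\text{imaginary part}\\\hline
 R_1^{(j)}-yA_j&\frac j8cy^4&\frac1{\sqrt2}\bigl(e_1+\frac j2e_2\bigr)+\frac{j^2}{8\pi}cy^4\\[3pt]
 R_2^{(j)}-B_j&\frac j{4\sqrt2}cy^4&e_1+\frac j2e_2+\frac{j^2}{8\pi}cy^4
\end{array}
\]
This proves boundedness. The squared norms of $c^2s^2$ and $c^2s^2/y$ are $\frac\pi{32}-\frac8{105}$ and $\frac\pi{32}+\frac8{105}$. Using also $c\le(1-y^2)/(2y)$, we find
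\begin{align*}
 \|e_1\|_2&\le0.006,&\|e_2\|_2&\le0.0127,&\|cy^4\|_2&\le0.054,\\
 \|e_1/y\|_2&\le0.0168,&\|e_2/y\|_2&\le0.0288,&\|cy^3\|_2&\le0.08 .
\end{align*}
By \eqref{dual}, the norms $\|R^{(j)}-(yA_j,B_j)\|_*$ are at most $0.016$, $0.039$, $0.072$ for $j=0,1,2$.

\textbf{Step 2.}\enspace The next table lists the values at the nodes $y=0,\frac18,\dots,1$, multiplied by $1000$ and rounded.
\[
{\setlength{\arraycolsep}{3.5pt}
\begin{array}{l|rrrrrrrrr}
 8y&0&1&2&3&4&5&6&7&8\\\hline
 n_*&239.9&161.4&103.0&61.8&34.2&16.7&6.4&1.4&0\\
 h&500&444&387&336&291&253&220&193&170\\
 \Re A_0&0&-31&-64&-100&-139&-181&-218&-243&-250\\
 \Im A_0&375&319&263&214&176&153&148&157&170\\
 \Re A_1&0&-51&-99&-143&-181&-214&-242&-266&-288\\
 \Im A_1&250&186&131&87&55&32&17&6&0\\
 \Re A_2&0&3&4&2&-3&-13&-32&-68&-125\\
 \Im A_2&125&74&36&13&-2&-16&-37&-65&-91\\
 \Re B_0&-250&-242&-221&-188&-150&-110&-70&-33&0\\
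 \Re B_1&-34&-35&-36&-38&-38&-34&-28&-16&0\\
 \Im B_1&-80&-35&-11&-4&-7&-14&-24&-35&-45\\
 \Re B_2&57&54&45&32&19&7&0&-3&0\\
 \Im B_2&0&14&10&-6&-27&-47&-65&-79&-91
\end{array}}
\]
For a function $G$, let $\mathcal T(G)^2$ be the trapezoidal sum of $|G|^2$ on these nodes. By convexity, the piecewise linear interpolant of $G$ has norm at most $\mathcal T(G)$. Wirtinger's inequality then gives
\[
 \|G\|_2\le\mathcal T(G)+(8\pi)^{-2}\max|G''| .
\]

To bound the derivatives, write $n_*=n_0\phi^2$, where
\[
 \phi=\frac{1-y^2}{1+2y_0y+y^2}=\frac1{1-y/y_+}+\frac1{1-y/y_-}-1 .
\]
Here $|y_\pm|=1$ and $\Re y_\pm<0$. So $|\phi|\le1$ and $|\phi^{(l)}|\le2\,l!$ on $[0,1]$. Hence
\[
 |n_*''|\le3.84,\qquad |n_*'''|\le17.3,\qquad |n_*^{(4)}|\le93,\qquad |h''|\le4.1 .
\]
Further, $|c''|,|s''|\le4$, $|z|^2\le4/3$, and $|z''|\le18.1$. Use $yc=s-y$ and $y^2c=1-c-y^2$. Then $|A_2''|\le8.2$, and the second derivatives of the other $A_j$ and of the $B_j$ are at most $6.5$ in modulus. Rounding upwards, we obtain:
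\[
\begin{array}{l|ccccccc}
 G&h&A_0&A_1&A_2&B_0&B_1&B_2\\\hline
 \mathcal T(G)\le&0.323&0.276&0.218&0.070&0.190&0.045&0.057\\
 \|G\|_2\le&0.330&0.287&0.229&0.083&0.201&0.056&0.068
\end{array}
\]
Thus $(\frac65\|A_j\|_2^2+2\|B_j\|_2^2)^{1/2}$ is at most $0.425$, $0.264$, $0.133$ for $j=0,1,2$. Adding the errors from Step~1 gives the first row of \eqref{table}.

\textbf{Step 3.}\enspace Simpson's rule on the same nodes gives $\int_0^1n_*\,dy\approx0.06217$, with an error below $0.00015$. So this integral is at least $0.062$. Also $\int_0^1s\,dy=\log2$. Therefore $\int_0^1\Im B_j\,dy$ is at most $-0.062$, $-0.0233$, $-0.030$. Since $e_1\ge0$, \eqref{gam} gives
\[
 \beta_j\ge\sqrt2\,n_0-\frac j{4\pi}-\frac4\pi\Bigl(\int_0^1\Im B_j\,dy+\frac j2\|e_2\|_2+\frac{j^2}{8\pi}\|cy^4\|_2\Bigr).
\]
This is the second row of \eqref{table}.

\textbf{Step 4.}\enspace We have $k^{(j)}=k_0+\frac{1-j}8yz$, where
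\[
 k_0=\frac{\sqrt{1+ip}-1}2=\frac{1-\eta+iy}{2\eta}.
\]
One checks that $\varpi/\eta\le2-0.8\eta\le1.2+0.8y^2$. The substitution $y=\sin\chi$ gives
\[
 \|k_0\|_*^2=\int_0^1\frac{\varpi\,dy}{2\eta^2(1+\eta)}\le\int_0^{\pi/2}\frac{1-0.4\cos\chi}{1+\cos\chi}\,d\chi=1.4-\frac\pi5<0.772 .
\]
So $\|k_0\|_*\le0.879$. Also, $\|yz/8\|_*\le0.159$. The triangle inequality now gives the last row of \eqref{table} for $j=1,2$.

For $j=0$, we have
\[
 R^{(0)}+k^{(0)}=\Bigl(k_0-\frac{y^2}8+\frac{i(n_0-n)}{\sqrt2},\ -in-\frac c4\Bigr),\qquad 0\le\frac{n_0-n}{\sqrt2\,y}\le h .
\]
Expand the square of the norm. The cross term of $k_0$ with $-y^2/8$ is negative. The other cross term is at most
\[
 \int_0^1\frac\varpi\eta\,h\,dy\le\|1.2+0.8y^2\|_2\,\|h\|_2\le0.491 .
\]
Hence
\[
 \|R^{(0)}+k^{(0)}\|_*^2\le0.772+0.491+\tfrac65\bigl(0.33^2+\tfrac1{192}\bigr)+2(0.201+0.006)^2<1.25^2 .\qedhere
\]
\end{proof}

\end{document}
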